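# Classical solutions of semilinear and fully nonlinear Kolmogorov equations on path spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend in two directions the theorem of Masiero, Orrieri, Tessitore and Zanco on semilinear Kolmogorov equations. On the space of continuous functions we prove existence and uniqueness for possibly degenerate path-dependent noise, assuming only $C^2$ regularity and growth bounds. For nondegenerate noise we prove that the equation regularizes its data, even when it is fully nonlinear: Bellman equations on $\mathbb R^d\times L^p$ with Lipschitz dynamics and $\beta$-Hölder costs have a unique classical solution if $\beta>2p/(p+2)$. This threshold is sharp. We then apply the result to control problems in which the control acts on the diffusion.

AMS subject classification: 35K55, 35K58, 60H10, 60H30, 93E20.

## 1. Introduction

This paper studies classical solutions of the backward equation
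$$
\begin{cases}
\partial_tu+Du\,[Ax+B(t,x)]+\frac12\sum_{j=1}^{d_1}D^2u\big(\Sigma(t,x)e_j,\Sigma(t,x)e_j\big)=G\big(t,x,u,Du\,\Sigma(t,x)\big),\\
u(T,\cdot)=\Phi,
\end{cases}\tag{1.1}
$$
and of the Bellman equation that arises when its coefficients depend on a control. The variable $x$ is a path on $[-T,0]$, the operator $A$ generates the delay semigroup, and $\Sigma$ acts only on the present value $x(0)$.

Building on the linear theory of Flandoli and Zanco [12], Masiero, Orrieri, Tessitore and Zanco [15] solved (1.1) on continuous paths by the nonlinear Feynman–Kac formula $u(t,x)=Y^{t,x}_t$. They assume that $\Sigma$ is constant, that $B,G,\Phi$ are of class $C^{2,\alpha}$ on càdlàg paths, and that the differentials are "one-jump continuous". Within the functional Itô calculus [9, 7], classical solutions of semilinear equations were constructed by Peng and Wang [18], and later by Tang and Zhang [22], who allow path-dependent diffusion and mean-field terms. Linear equations in Hilbert spaces are treated in [20]. In all these works, second order regularity in the direction of jumps is a hypothesis on the data.

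For fully nonlinear equations the theory is mostly one of viscosity solutions, see e.g. [10]. Bouchard, Loeper and Tan [3] show that solutions inherit $C^{1+\alpha}$ regularity from the data, and leave open whether uniform ellipticity can regularize them. De Feo, Federico and Święch [8] obtain $C^{1,\alpha}$ regularity in the present variable for stationary delay problems. Bouchard and Tan [4] obtain second derivatives from Hölder data, for linear equations that depend on the path through its present value and one integral. We know of no earlier theorem giving classical solutions of fully nonlinear equations with general dependence on the path.

Our two main results are stated precisely as Theorems 11 and 13.

**Theorem A.** *Let the data of (1.1) be measurable in time and $C^2$ on continuous paths, with the bounds of Assumption 1. Then $u(t,x)=Y^{t,x}_t$ is the unique classical solution of (1.1).*

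Compared with [15], the noise may depend on the path and uniqueness is included. Hölder continuity of the second derivatives, an extension of the data to càdlàg paths, and one-jump continuity are no longer required. One cannot replace $C^2$ by $C^{1,\alpha}$ for any $\alpha<1$, even for the heat equation (Example 19).

**Theorem B.** *Consider a uniformly elliptic Bellman equation on $\mathcal L^p=\mathbb R^d\times L^p(-T,0;\mathbb R^d)$, $1\le p<2$, with bounded data that are Hölder continuous in time along stopped paths. Let the drift and diffusion be Lipschitz, and let the driver and terminal condition be $\beta$-Hölder in the path. If*
$$\beta>\frac{2p}{p+2},$$
*the equation has a unique classical solution, whose derivatives are Hölder continuous away from $t=T$. The conclusion fails for $\beta=2p/(p+2)$.*

No derivative of the data is assumed here. With a single control the equation is (1.1), and Theorem B gives a smoothing effect that is absent from [15]. For Bellman equations in $\mathcal L^p$ it answers the question of [3]. The two theorems are complementary, since Theorem B covers neither degenerate noise nor pointwise delays.

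For Theorem A we use Grothendieck's theorem, by which a bilinear form on continuous functions is dominated by a measure. The form therefore extends to jump directions, and only countably many jump times are exceptional. This gives an Itô formula directly in the supremum norm and makes the $L^2$ approximation of [12, 15] unnecessary. Extensions of forms to jump directions go back to Mohammed [16], and Itô formulas with Fréchet derivatives to Ahn [1]. We differentiate the forward-backward system along the lines of [17, 15], in a moving frame as in [11]. The use of the identification of $Z$ for the second derivative comes from [15].

Theorem B rests on a scaling property. If the present value moves by at most $r$ during a time $r^2$, the past departs from the stopped path by at most $r^{1+2/p}$ in $L^p$. A $\beta$-Hölder solution then changes by $O(r^{\beta(1+2/p)})$, which is $o(r^2)$ exactly above the threshold. At each scale the solution is thus close to a solution of a finite-dimensional equation, and an iteration in the manner of Caffarelli [6] and Safonov [21] applies.

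Section 2 collects the tools and Section 3 gives the definitions and assumptions. Section 4 treats the forward-backward system. Theorems A and B are proved in Sections 5 and 6. Section 7 contains the control problem, which also gives uniqueness in Theorem B. The counterexamples are in the Appendix.

## 2. Notation and preliminaries

Let $W$ be a $d_1$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$, and let $(e_j)$ be the canonical basis of $\mathbb R^{d_1}$. For progressive processes we set
$$\|Y\|_{S^q}=\big\|\sup_s|Y_s|\big\|_{L^q},\qquad \|Z\|_{H^q}=\Big\|\Big(\int_0^T|Z_s|^2ds\Big)^{1/2}\Big\|_{L^q}.$$
Spaces of continuous or bounded functions carry the supremum norm, and $D$ is the Fréchet differential. We write
$$Q_r=\{(s,\eta)\in\mathbb R\times\mathbb R^d:\ 0\le s\le r^2,\ |\eta|\le r\},$$
and $\partial Q_r$ is the part of $Q_r$ where $s=r^2$ or $|\eta|=r$. Constants $C$ may change from line to line.

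### 2.1. Toolbox

**Proposition 1** ([5]). *Let $q\ge2$ and let the driver $g$ be uniformly Lipschitz in $(y,z)$. If the right side below is finite, the BSDE $dY=g(s,Y,Z)ds+Z\,dW$ with given $Y_T$ has a unique solution in $S^q\times H^q$, and*
$$\|Y\|_{S^q}+\|Z\|_{H^q}\le C\|Y_T\|_{L^q}+C\Big\|\int_0^T|g(s,0,0)|ds\Big\|_{L^q}.$$

The next statement is the parabolic Evans–Krylov theorem; see [13, 23] and [14, Ch. XIV].

**Proposition 2.** *Let $F_0$ be a concave, uniformly elliptic function of symmetric matrices. For continuous data on $\partial Q_r$, the equation $\partial_sv+F_0(\nabla^2v)=0$ has a unique solution $v\in C(Q_r)\cap C^{1,2}(Q_r\setminus\partial Q_r)$. If $F_0(0)=0$ and $r=1$, then*
$$\|v\|_{C^{1+\bar\alpha/2,\,2+\bar\alpha}(Q_{1/2})}\le C\sup_{Q_1}|v|,$$
*where $C$ and $\bar\alpha\in(0,1)$ depend only on $d$ and the ellipticity constants.*

We also use Grothendieck's theorem [19, §2]: *for every bounded bilinear form $\mathsf Q$ on $C(K)$, with $K$ compact Hausdorff, there is a finite Radon measure $\nu$ such that*
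$$|\mathsf Q(f,g)|\le\|f\|_{L^2(\nu)}\|g\|_{L^2(\nu)}.\tag{2.1}$$
By applying it to each pair of components, it holds for $\mathbb R^d$-valued functions.

**Lemma 3.** *Let $I$ be a compact interval. Every bounded linear or bilinear form on $C(I;\mathbb R^d)$ has a unique extension to bounded Borel functions that is continuous along bounded, pointwise convergent sequences. The extension map is linear and isometric.*

*For a norm-separable family of forms there is a countable set $N\subset I$ with the following property. If $r\notin N$, every form in the family is continuous along bounded sequences that converge pointwise on $I\setminus\{r\}$.*

*Proof.* Extend a linear form through its Riesz measure, and a bilinear form by continuity in $L^2(\nu)$, using (2.1). Dominated convergence gives the continuity. The monotone class theorem gives uniqueness, hence linearity. A bounded Borel function is an $L^2(\nu)$-limit of continuous functions with no larger supremum, so the norm is preserved.

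Let $N$ consist of the atoms of the measures attached to a dense sequence in the family. The last assertion holds for this sequence, and it passes to norm limits. ∎

Differentials in discontinuous directions are always understood through this extension. By its uniqueness, the chain rule holds for the shift operators introduced below.

**Remark 4.** Inequality (2.1) also shows that the one-jump continuity assumed in [12, 15] always holds. The algebra of càdlàg functions is a space $C(K)$, where $K$ projects continuously onto $[-T,0]$. For the mollifiers $J^n$ used there, $J^n\mathbf 1_{[a,0]}-\mathbf 1_{[a,0]}$ is bounded and its support shrinks to $a\in(-T,0)$. It therefore tends to zero in $L^2(\nu)$ unless $a$ is an atom of the projection of $\nu$.

## 3. Setting and assumptions

### 3.1. The forward-backward system and the semilinear equation

Let $E=C([-T,0];\mathbb R^d)$ and $E^1=C^1([-T,0];\mathbb R^d)$. For $\eta\in\mathbb R^d$ put $\iota\eta=\eta\mathbf 1_{\{0\}}$, and let $\mathcal C=E\oplus\iota\mathbb R^d$. The delay semigroup and its generator are
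$$S_tx(\theta)=x((\theta+t)\wedge0),\qquad Ax=x'\mathbf 1_{[-T,0)}\quad(x\in E^1).$$
The data are Borel maps
$$B:[0,T]\times E\to\mathcal C,\quad\sigma:[0,T]\times E\to\mathbb R^{d\times d_1},\quad G:[0,T]\times E\times\mathbb R\times\mathbb R^{d_1}\to\mathbb R,\quad\Phi:E\to\mathbb R,$$
and $\Sigma=\iota\sigma$. Given a function $v(t,x)$, write
$$H^v(t,x)=Dv\,B+\tfrac12\sum_jD^2v(\Sigma e_j,\Sigma e_j)-G(t,x,v,Dv\,\Sigma),\qquad v_{r,s}(x)=v(s,S_{s-r}x).$$

**Definition 5.** A continuous function $v:[0,T]\times E\to\mathbb R$ with $v(T,\cdot)=\Phi$ is a *classical solution* of (1.1) if:

(i) $v(t,\cdot)\in C^2(E)$, and $v,Dv,D^2v$ grow polynomially, uniformly in $t$;

(ii) for each $r$, $Dv_{r,s}(x)$ and $D^2v_{r,s}(x)$ are norm continuous in $(s,x)\in[r,T]\times E$;

(iii) for all $t\le s$ and $x\in E^1$,
$$v(s,x)-v(t,x)=-\int_t^s\big[Dv(r,x)Ax+H^v(r,x)\big]dr.\tag{3.1}$$

Derivatives are limits of difference quotients, so $H^v$ is Borel in $t$. It is also continuous in $x$ and locally bounded. The integrated form (3.1) is the one used in [12]. The theorem of [15] must also be read in this form, because $\partial_tu$ need not exist at every time (Example 18).

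To remove the semigroup we work in $\hat E=C([-T,T];\mathbb R^d)$. Define
$$L_tx(\tau)=x\big(((\tau-t)\wedge0)\vee(-T)\big),\qquad M_t\xi(\theta)=\xi(t+\theta).$$
Then $M_sL_t=S_{s-t}$ for $t\le s$, and $L_t\iota\eta=\eta\mathbf 1_{[t,T]}$. Put
$$\hat B(r,\xi)=L_rB(r,M_r\xi),\quad\hat\Sigma(r,\xi)=L_r\Sigma(r,M_r\xi),\quad\hat G(r,\xi,y,z)=G(r,M_r\xi,y,z),\quad\hat\Phi=\Phi\circ M_T.$$
For $\pi=(t,\xi)\in[0,T]\times\hat E$, consider on $[0,T]$ the system
$$
\begin{aligned}
X_s&=\xi+\int_t^{s\vee t}\hat B(r,X_r)dr+\int_t^{s\vee t}\hat\Sigma(r,X_r)dW_r,\\
Y_s+\int_s^TZ_r\,dW_r&=\hat\Phi(X_T)-\int_{s\vee t}^T\hat G(r,X_r,Y_r,Z_r)dr.
\end{aligned}\tag{3.2}
$$
The first line is read at each $\tau\in[-T,T]$. Its stochastic term is then $\int_t^{(s\wedge\tau)\vee t}\sigma(r,M_rX_r)dW_r$. Hence $X$ is a continuous $\hat E$-valued process, and the finite-dimensional Burkholder inequality controls its norm.

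For $\xi=L_tx$, the process $M_sX_s$ is the mild solution of $d\mathsf X=(A\mathsf X+B)ds+\Sigma\,dW$ with $\mathsf X_t=x$. For constant $\sigma$, (3.2) is thus the system of [15]. We define
$$V(t,\xi)=Y_t^{t,\xi},\qquad u(t,x)=V(t,L_tx).\tag{3.3}$$

### 3.2. The Bellman equation

Elements of $\mathcal L^p$ are pairs $x=(\eta,\varphi)$, with norm $\|x\|^2=|\eta|^2+\|\varphi\|_{L^p}^2$. We regard $\eta$ as $x(0)$. Then $S_t$ is a strongly continuous semigroup on $\mathcal L^p$, and $\iota\eta=(\eta,0)$. Let $\nabla$ be the gradient in $\eta$, and let
$$\mathcal Tv(t,x)=\lim_{h\downarrow0}h^{-1}\big[v(t+h,S_hx)-v(t,x)\big].$$
These are Dupire's vertical and horizontal derivatives. For smooth $v$ and $x\in E^1$ one has $\mathcal Tv=\partial_tv+Dv\,Ax$.

Let $U$ be a Polish space, and let $b^a(t,x)\in\mathbb R^d$, $\sigma^a(t,x)\in\mathbb R^{d\times d_1}$ and $G^a(t,x,y,z)$ be Borel in $a\in U$ and the other variables jointly. Set
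$$F(t,x,y,g,\Gamma)=\inf_{a\in U}\Big\{\tfrac12\operatorname{tr}\big(\sigma^a(\sigma^a)^*\Gamma\big)+g\,b^a-G^a(t,x,y,g\sigma^a)\Big\}.$$
The Bellman equation is
$$\mathcal Tu+F(t,x,u,\nabla u,\nabla^2u)=0\ \text{ on }[0,T)\times\mathcal L^p,\qquad u(T,\cdot)=\Phi.\tag{3.4}$$
Continuity will be measured by
$$\varrho\big((t,x),(s,x')\big)=(s-t)^{1/2}+\|x'-S_{s-t}x\|,\qquad t\le s.$$

**Definition 6.** A *classical solution* of (3.4) is a bounded, $\varrho$-uniformly continuous function $v$ on $[0,T]\times\mathcal L^p$ that satisfies (3.4) at every point, with $\mathcal Tv,\nabla v,\nabla^2v$ bounded and $\varrho$-uniformly continuous on $[0,T']\times\mathcal L^p$ for each $T'<T$.

### 3.3. Assumptions

The first assumption is in force in Sections 4 and 5.

**Assumption 1.** For each $t$, the maps $B,\sigma,G,\Phi$ are $C^2$ in their remaining variables. There are $K,m\ge0$ such that:

(I) $|B(t,0)|+|\sigma(t,0)|+\|DB\|+\|D\sigma\|+|D_yG|+|D_zG|\le K$;

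(II) $\|D^2B\|+\|D^2\sigma\|+\|D^2\Phi\|\le K(1+\|x\|)^m$;

(III) $|G|+\|D_xG\|+\|D^2_{xx}G\|\le K(1+\|x\|+|y|)^m(1+|z|)$, and the other second derivatives of $G$ are bounded by $K(1+\|x\|+|y|)^m$.

The data of [15], restricted to continuous paths, satisfy these conditions. The second assumption is in force in Sections 6 and 7.

**Assumption 2.** We have $1\le p<2$ and $2p/(p+2)<\beta\le1$. There are $K,\lambda,\gamma>0$ such that, for all $a\in U$:

(I) $|b^a|+|\sigma^a|+|G^a(\cdot,\cdot,0,0)|+|\Phi|\le K$ and $\sigma^a(\sigma^a)^*\ge\lambda I$;

(II) $b^a,\sigma^a$ are Lipschitz in $x\in\mathcal L^p$, $G^a$ is Lipschitz in $(y,z)$, and $G^a,\Phi$ are $\beta$-Hölder in $x\in\mathcal L^p$, all with constant $K$;

(III) $|f(t+h,S_hx)-f(t,x)|\le Kh^{\gamma/2}$ for $f=b^a$, $\sigma^a$ and $G^a(\cdot,\cdot,y,z)$.

For instance, (II) and (III) allow Lipschitz functions of $t$, $\eta$ and $\int_{-t}^0f(t+\theta,\varphi(\theta))d\theta$, where $f$ is bounded and Lipschitz with values in any Banach space. We set
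$$\kappa=\beta(1+2/p)\in(2,3],$$
and decrease $\gamma$ so that $\gamma\le\beta\wedge(\kappa-2)$.

## 4. The forward-backward system

By Picard iteration and Proposition 1, (3.2) has a unique solution $\Theta^\pi=(X,Y,Z)$. For $q\ge2$ let
$$\|\Theta\|_q=\|X\|_{S^q}+\|Y\|_{S^q}+\|Z\|_{H^q}.$$
In this section $\lesssim$ hides a factor that may depend on $q$, grows polynomially in the norms of the initial points involved, and is independent of the initial times.

**Lemma 7** (Itô formula). *Let $f\in C^2(\hat E)$ have polynomially growing derivatives, and let $X=X^{t,\xi}$. On $[t,T]$,*
$$df(X_r)=\Big[Df(X_r)\hat B+\tfrac12\sum_jD^2f(X_r)(\hat\Sigma e_j,\hat\Sigma e_j)\Big]dr+Df(X_r)\hat\Sigma\,dW_r.$$

*Proof.* Let $I_n$ be piecewise linear interpolation on a grid of $[-T,T]$ with mesh $T/n$. Then $I_nX$ is a finite-dimensional Itô process with coefficients $I_n\hat B$ and $I_n\hat\Sigma$, so the usual formula applies to $f(I_nX)$.

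We have $I_nX_r\to X_r$ in norm. Moreover $I_n\hat B(r,X_r)$ and $I_n\hat\Sigma(r,X_r)$ converge to $\hat B(r,X_r)$ and $\hat\Sigma(r,X_r)$, boundedly and at every $\tau\ne r$. The ranges of $Df$ and $D^2f$ are separable. By Lemma 3 the integrands therefore converge for all $r$ outside a deterministic countable set. Since $I_n$ is a contraction, dominated convergence concludes the proof. ∎

### 4.1. First-order differentiability

Let $R$ stand for any of $\hat B,\hat\Sigma,\hat G$, and write $D^jR^\pi_r=\mathbf 1_{\{r\ge t\}}D^jR(r,\Theta_r^\pi)$. The linearized system at $\pi$, with initial value $k\in\hat E$ and sources $f_1,\dots,f_4$, is
$$
\begin{aligned}
d\bar X&=(D\hat B^\pi\bar X+f_1)dr+(D\hat\Sigma^\pi\bar X+f_2)dW,&\bar X_0&=k,\\
d\bar Y&=(D\hat G^\pi\bar\Theta+f_3)dr+\bar Z\,dW,&\bar Y_T&=D\hat\Phi(X_T^\pi)\bar X_T+f_4.
\end{aligned}\tag{4.1}
$$
Here $f_1(r)\in L_r\mathcal C$, and $f_2(r)$ is a matrix multiple of $\mathbf 1_{[r,T]}$. The inequalities of Burkholder and Gronwall, followed by Proposition 1, give
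$$\|\bar\Theta\|_q\lesssim\|k\|+\|f_1\|_{H^{2q}}+\|f_2\|_{H^{2q}}+\Big\|\int_0^T|f_3|dr\Big\|_{L^q}+\|f_4\|_{L^q}.\tag{4.2}$$
Below we display the sources in terms of $R$. The source $f_4$ is always the analogous expression in $\hat\Phi$ at time $T$.

If $\tilde\Theta$ lies on the segment between two solutions of (3.2), Assumption 1 gives
$$|D^2\hat G(r,\tilde\Theta_r)(\Theta^1_r,\Theta^2_r)|\le\Lambda\big(|\tilde Z_r|\,\|X^1_r\|\,\|X^2_r\|+|\Theta^1_r|\,|\Theta^2_r|\big),$$
where every moment of the random variable $\Lambda$ is $\lesssim1$. For $\hat B,\hat\Sigma,\hat\Phi$ the bound is $\Lambda\|X_r^1\|\|X_r^2\|$. By Cauchy–Schwarz in time and Hölder's inequality,
$$\text{sources }D^2R(\tilde\Theta)(\Theta^1,\Theta^2)\text{ contribute }\lesssim\|\Theta^1\|_{8q}\|\Theta^2\|_{8q}\text{ to (4.2)}.\tag{4.3}$$

Let $D\Theta^\pi k$ denote the solution of (4.1) with no sources.

**Proposition 8.** *Let $\delta=\|\xi-\xi'\|+|t-t'|^{1/2}$. For every $q\ge2$,*
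$$\|\Theta^\pi\|_q\lesssim1,\qquad\|\Theta^{\pi'}-\Theta^\pi\|_q\lesssim\delta,\qquad\|D\Theta^\pi k\|_q\lesssim\|k\|,$$
$$\|\Theta^{t,\xi+k}-\Theta^{\pi}-D\Theta^\pi k\|_q\lesssim\|k\|^2,\qquad\|(D\Theta^{\pi'}-D\Theta^\pi)k\|_q\lesssim\delta\|k\|.$$
*In particular $V(t,\cdot)\in C^1(\hat E)$ and $\|DV(\pi')-DV(\pi)\|\lesssim\delta$.*

*Proof.* For $X$, the first two bounds follow from the inequalities of Burkholder and Gronwall. For $(Y,Z)$ they follow from Proposition 1. Indeed, changing $X$ changes the driver by at most $\Lambda(1+|Z|)\|X^{\pi'}-X^\pi\|$, and the part of the driver between $t$ and $t'$ contributes $\lesssim|t-t'|^{1/2}$ by Cauchy–Schwarz. The third bound is (4.2).

Let $\Delta=\Theta^{t,\xi+k}-\Theta^\pi$. Then $\Delta-D\Theta^\pi k$ solves (4.1) with zero initial value and sources
$$\mathbf 1_{\{r\ge t\}}\int_0^1(1-c)\,D^2R(\Theta^\pi+c\Delta)(\Delta,\Delta)\,dc.$$
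So (4.3) gives the fourth bound.

Finally, $(D\Theta^{\pi'}-D\Theta^\pi)k$ solves (4.1) with zero initial value and sources $(DR^{\pi'}-DR^\pi)D\Theta^{\pi'}k$. After time $t\vee t'$ we use the mean value formula and (4.3). Between $t$ and $t'$ we use Cauchy–Schwarz as before. ∎

**Proposition 9.** *Let $\zeta(r,\xi)=DV(r,\xi)\hat\Sigma(r,\xi)$. On $[t,T]$ we have $Y_r=V(r,X_r)$, and $Z_r=\zeta(r,X_r)$ holds $dr\otimes d\mathbb P$-almost everywhere.*

*Proof.* For the system started at time $r$ from a simple $\mathcal F_r$-measurable point, the first identity follows from uniqueness. It extends to the point $X_r$ by approximation, because $\hat E$ is separable and the stability estimate above holds for random initial points with finite moments.

Take a uniform partition $(t_i)$ of $[t,T]$ with mesh $h$. Let $\Delta_i$ denote increments and $\mathbb E_i=\mathbb E[\,\cdot\,|\mathcal F_{t_i}]$. The BSDE gives
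$$\mathbb E_i[Y_{t_{i+1}}\Delta_iW]=\mathbb E_i\int_{t_i}^{t_{i+1}}Z_r\,dr+\mathbb E_i\Big[\Delta_iW\int_{t_i}^{t_{i+1}}\hat G\,dr\Big].$$
Since $\hat G\in H^2$, the $L^1$ norms of the last terms sum to $O(\sqrt h)$.

On the other hand, by Proposition 8,
$$Y_{t_{i+1}}=V(t_{i+1},X_{t_i})+DV(t_{i+1},X_{t_i})\Delta_iX+O_{L^2}(h).$$
We apply the Itô isometry to $\Delta_iX(\tau)$ and integrate in $\tau$ against the $\mathcal F_{t_i}$-measurable measure $DV(t_{i+1},X_{t_i})$. This yields
$$\mathbb E_i[Y_{t_{i+1}}\Delta_iW]=\mathbb E_i\int_{t_i}^{t_{i+1}}DV(t_{i+1},X_{t_i})\hat\Sigma(r,X_r)dr+O_{L^1}(h^{3/2}).$$
Replacing $DV(t_{i+1},X_{t_i})$ by $DV(r,X_r)$ costs another $O_{L^1}(h^{3/2})$.

Hence the step process equal to $h^{-1}\mathbb E_i\int_{t_i}^{t_{i+1}}(Z_r-\zeta(r,X_r))dr$ on $[t_i,t_{i+1})$ tends to zero in $L^1(dr\otimes d\mathbb P)$. These averages are the orthogonal projections onto adapted step processes, so they also converge to $Z-\zeta(\cdot,X)$. ∎

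### 4.2. Second-order differentiability

**Proposition 10.** *$V(t,\cdot)\in C^2(\hat E)$. The map $D^2V$ is norm continuous on $[0,T]\times\hat E$ and grows polynomially.*

*Proof.* Let $[\,\cdot\,]_q$ be the norm of $L^q(dr\otimes d\mathbb P)$. By Proposition 8 and Lemma 3,
$$|\zeta(r,\xi)|\lesssim1,\qquad|\zeta(r,\xi)-\zeta(r,\xi')|\lesssim\|\xi-\xi'\|.$$
Proposition 9 then gives $[\Theta^\pi]_q\lesssim1$ and $[\Theta^{t,\xi+k}-\Theta^\pi]_q\lesssim\|k\|$ for all $q$. By Fatou's lemma, $[D\Theta^\pi k]_q\lesssim\|k\|$. Proposition 8 controls the differences in $[\,\cdot\,]_2$, so interpolation gives, for every finite $q$,
$$
\begin{gathered}
{}[\Theta^{\pi'}-\Theta^\pi]_q+\sup_{\|k\|\le1}[(D\Theta^{\pi'}-D\Theta^\pi)k]_q\to0\quad\text{as }\pi'\to\pi,\\
[\Theta^{t,\xi+l}-\Theta^\pi-D\Theta^\pi l]_q=o(\|l\|).
\end{gathered}\tag{4.4}
$$
Put $\Delta=\Theta^{\pi'}-\Theta^\pi$. The quantity $\|D^2R(r,\Theta_r^\pi+c\Delta_r)-D^2R(r,\Theta^\pi_r)\|$ tends to zero in measure, by continuity of $D^2R(r,\cdot)$, and it is bounded in every $L^q$. Hence
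$$\|D^2R(\Theta^\pi+c\Delta)-D^2R(\Theta^\pi)\|\to0\quad\text{in every }L^q(dr\otimes d\mathbb P),\tag{4.5}$$
boundedly in $c\in[0,1]$. The same holds for $\hat\Phi$ in $L^q(\mathbb P)$.

Let $\Xi^\pi(k,l)$ solve (4.1) with zero initial value and sources $D^2R^\pi(D\Theta^\pi k,D\Theta^\pi l)$. By (4.3), $\|\Xi^\pi(k,l)\|_q\lesssim\|k\|\|l\|$. For $\pi'=(t,\xi+l)$, the process $(D\Theta^{\pi'}-D\Theta^\pi)k-\Xi^\pi(k,l)$ solves (4.1) with zero initial value and, on $[t,T]$, sources
$$\int_0^1D^2R(\Theta^\pi+c\Delta)(D\Theta^{\pi'}k,\Delta)\,dc-D^2R(\Theta^\pi)(D\Theta^\pi k,D\Theta^\pi l).$$
By (4.4), (4.5) and Hölder's inequality these are $o(\|l\|)$ in every $[\,\cdot\,]_q$, uniformly for $\|k\|\le1$. The terminal source is handled in the same way, using Proposition 8. By (4.2), $DV(t,\cdot)$ is Fréchet differentiable, and $D^2V(\pi)$ is the $Y$-component of $\Xi^\pi$ at time $0$.

For general $\pi'\to\pi$, the difference $(\Xi^{\pi'}-\Xi^\pi)(k,l)$ solves (4.1) with sources
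$$(DR^{\pi'}-DR^\pi)\Xi^{\pi'}(k,l)+\big[D^2R^{\pi'}(D\Theta^{\pi'}k,D\Theta^{\pi'}l)-D^2R^\pi(D\Theta^\pi k,D\Theta^\pi l)\big].$$
The first term is estimated as at the end of the proof of Proposition 8. The bracket tends to zero by (4.4) and (4.5). Both convergences are uniform for $\|k\|,\|l\|\le1$. ∎

## 5. Solution of the Kolmogorov equation on continuous paths

**Theorem 11.** *Under Assumption 1, the function $u$ in (3.3) is the unique classical solution of (1.1). If $B,\sigma,G$ are also continuous in $t$, there is a countable set $N$ such that (1.1) holds pointwise for every $t\notin N$ and every $x\in E^1$.*

*Proof.* By Lemma 12 below, under conditions (i) and (ii) of Definition 5, identity (3.1) is equivalent to
$$v(s,S_{s-t}x)-v(t,x)=-\int_t^sH^v(r,S_{r-t}x)dr\qquad(t\le s,\ x\in E).\tag{5.1}$$

*Existence.* The value $V(s,\xi)$ depends only on the restriction of $\xi$ to $[s-T,T]$, where $L_sS_{s-r}x=L_rx$. Therefore $u_{r,s}(x)=V(s,L_rx)$, and (i) and (ii) follow from Propositions 8 and 10.

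Fix $\xi$, take a partition $(t_i)$ of $[t,s]$, and let $X^i=X^{t_i,\xi}$. Proposition 9 and Lemma 7, applied to $V(t_{i+1},\cdot)$, give
$$
\begin{aligned}
V(t_i,\xi)-V(t_{i+1},\xi)=\mathbb E\int_{t_i}^{t_{i+1}}\Big[&DV(t_{i+1},X^i_r)\hat B+\tfrac12\sum_jD^2V(t_{i+1},X^i_r)(\hat\Sigma e_j,\hat\Sigma e_j)\\
&-\hat G\big(r,X^i_r,V(r,X_r^i),\zeta(r,X_r^i)\big)\Big]dr,
\end{aligned}
$$
with $\hat B,\hat\Sigma$ evaluated at $(r,X_r^i)$. Sum over $i$ and let the mesh tend to zero. For each $r$ we have $t_{i+1}\to r$ and $X^i_r\to\xi$ in every $L^q$. By Proposition 10 and dominated convergence, $V(t,\xi)-V(s,\xi)$ is the integral over $[t,s]$ of the same bracket evaluated at $(r,\xi)$.

Now take $\xi=L_tx$. In the bracket we may replace $\xi$ by $L_rS_{r-t}x$, and the chain rule turns it into $H^u(r,S_{r-t}x)$. This proves (5.1).

*Pointwise validity.* The integrand of (3.1) is built from $V,DV,D^2V$ at $(r,L_rx)$, which are norm continuous in $r$. The directions involved are
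$$L_rAx=L_rx'-x'(0)\mathbf 1_{[r,T]},\qquad L_rB(r,x),\qquad\mathbf 1_{[r,T]}\sigma(r,x)e_j.$$
If the data are continuous in time, these directions converge as $r\to r_0$, boundedly and at every $\tau\neq r_0$. Let $N$ be the set given by Lemma 3 for the separable ranges of $DV$ and $D^2V$. Then the integrand is continuous at every $r_0\notin N$, and (3.1) can be differentiated there.

*Uniqueness.* Let $v$ be a classical solution. Put $X=X^{t,L_tx}$ and $\mathsf X_r=M_rX_r$, so that $M_sX_r=S_{s-r}\mathsf X_r$ for $t\le r\le s$. On $[t_i,t_{i+1}]$ apply Lemma 7 to $v(t_{i+1},M_{t_{i+1}}\cdot)$, and apply (5.1) at the point $\mathsf X_{t_i}$. With $f_r=v_{r,t_{i+1}}$ we obtain
$$
\begin{aligned}
v(t_{i+1},\mathsf X_{t_{i+1}})-v(t_i,\mathsf X_{t_i})={}&\int_{t_i}^{t_{i+1}}\Big[Df_r(\mathsf X_r)B+\tfrac12\sum_jD^2f_r(\mathsf X_r)(\Sigma e_j,\Sigma e_j)-H^v(r,S_{r-t_i}\mathsf X_{t_i})\Big]dr\\
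&+\int_{t_i}^{t_{i+1}}Df_r(\mathsf X_r)\Sigma\,dW_r.
\end{aligned}
$$
Summing and passing to the limit by (i) and (ii) gives
$$dv(r,\mathsf X_r)=G(r,\mathsf X_r,v,Dv\,\Sigma)dr+Dv\,\Sigma\,dW_r.$$
Uniqueness for the BSDE yields $v(t,x)=u(t,x)$. ∎

**Lemma 12.** *For a continuous $v$ satisfying (i) and (ii) of Definition 5, identities (3.1) and (5.1) are equivalent.*

*Proof.* Take a uniform partition of $[t,s]$ with mesh $h$. For $x\in E^1$ we have $S_hx-x=\int_0^hS_cAx\,dc$ pointwise. Taylor's formula, Fubini's theorem and the bound on $D^2v$ give
$$v(t_{i+1},S_hx)-v(t_{i+1},x)=\int_{t_i}^{t_{i+1}}Dv_{r,t_{i+1}}(x)Ax\,dr+O(h^2),\tag{5.2}$$
uniformly on bounded subsets of $E^1$.

If (5.1) holds, write it on $[t_i,t_{i+1}]$ at the point $x$, subtract (5.2) and sum. By (ii) and dominated convergence, the limit as $h\to0$ is (3.1).

Conversely, assume (3.1) and let $x\in E^1$ with $x'(0)=0$. Then $x_r=S_{r-t}x$ is continuous in $r$ with values in $E^1$. Add (3.1) on $[t_i,t_{i+1}]$ to (5.2), both at the point $x_{t_i}$, and sum. The terms containing $A$ cancel in the limit, leaving (5.1). Such $x$ are dense in $E$, and both sides of (5.1) are continuous in $x$. ∎

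## 6. Solution of the Bellman equation in $\mathcal L^p$

**Theorem 13.** *Under Assumption 2, equation (3.4) has a unique classical solution $u$. It is $\beta$-Hölder with respect to $\varrho$. The derivatives $\mathcal Tu,\nabla u,\nabla^2u$ are Hölder continuous with respect to $\varrho$ on $[0,T']\times\mathcal L^p$ for every $T'<T$.*

*Proof.* We give the main argument here and defer three steps to Lemmas 14–16. Uniqueness is proved in Proposition 17. Constants depend only on $T,d,d_1$ and Assumption 2, unless indicated otherwise.

Lemma 14 constructs a bounded function $u$ with $u(T,\cdot)=\Phi$ and
$$|u(t,x)-u(s,x')|\le C\varrho\big((t,x),(s,x')\big)^\beta.\tag{6.1}$$
Fix $(t_0,x_0)$ with $t_0<T$, and put
$$u_0=u(t_0,x_0),\qquad w(s,\eta)=u(t_0+s,S_sx_0+\iota\eta).$$
Since $\|S_h\iota\eta-\iota\eta\|=h^{1/p}|\eta|$ and $1/p>1/2$, for $|\eta|,|\eta'|\le1$ we have
$$|w(s,\eta)-w(s',\eta')|\le C\big(|s-s'|^{1/2}+|\eta-\eta'|\big)^\beta.\tag{6.2}$$

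For a polynomial $P(s,\eta)=c+\tau s+g\eta+\frac12\Gamma\eta\cdot\eta$, write $|P|=|c|+|\tau|+|g|+|\Gamma|$. Call $P$ *admissible* if
$$\tau+F(t_0,x_0,u_0,g,\Gamma)=0.$$
Lemma 16 provides $r_*\in(0,1/4)$ with the following property. Let $r\le r_*\wedge\sqrt{T-t_0}$ and $0<\vartheta\le1/4$. Let $P$ be admissible, and set $\omega=\sup_{Q_r}|w-P|$. Then there is an admissible $P'$ such that
$$
\sup_{Q_r}|P'-P|\le C\omega,\qquad
\sup_{Q_{\vartheta r}}|w-P'|\le C_0\big(\vartheta^{2+\bar\alpha}+r^\gamma|\log r|\big)\omega+C_0r^{2+\gamma}(1+|P|).\tag{6.3}
$$

Let $\alpha=(\bar\alpha\wedge\gamma)/2$. Choose $\vartheta$, and then decrease $r_*$, so that
$$C_0(\vartheta^{2+\bar\alpha}+r^\gamma|\log r|)\le\vartheta^{2+\alpha}\qquad\text{for }r\le r_*.$$
Set $r_0=r_*\wedge\sqrt{T-t_0}$ and $r_k=\vartheta^kr_0$. Starting from $P_0=-F(t_0,x_0,u_0,0,0)\,s$, define $P_{k+1}$ by applying (6.3) to $P_k$ at radius $r_k$. The numbers $m_k=r_k^{-2-\alpha}\sup_{Q_{r_k}}|w-P_k|$ satisfy
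$$m_{k+1}\le m_k+Cr_k^\alpha(1+|P_k|),\qquad|P_{k+1}|\le|P_k|+Cr_k^\alpha m_k.$$
Since $\prod_k(1+Cr_k^\alpha)\le C$, it follows that $m_k+|P_k|\le Cr_0^{-2-\alpha}$ for all $k$.

By the first inequality in (6.3), the coefficients of $P_{k+1}-P_k$ of parabolic degree $j\in\{0,1,2\}$ are at most $Cm_kr_k^{2+\alpha-j}$. Hence $P_k$ converges to an admissible polynomial $P=P^{t_0,x_0}$, and
$$|P|\le Cr_0^{-2-\alpha},\qquad\sup_{Q_r}|w-P|\le C(r/r_0)^{2+\alpha}\quad(0<r\le r_0).\tag{6.4}$$

Consider two base points with times at most $T'$ and at $\varrho$-distance $\delta$. By (6.1), their functions $w$ differ by at most $C\delta^\beta$. By (6.4), their polynomials $P$ and $\bar P$ therefore satisfy
$$|P-\bar P|\le C_{T'}(\delta^\beta r^{-2}+r^\alpha)\qquad\text{for }r\le r_*\wedge\sqrt{T-T'}.$$
For small $\delta$ take $r=\delta^{\beta/(2+\alpha)}$. This shows that the coefficients of $P^{t_0,x_0}$ are Hölder continuous in $(t_0,x_0)$.

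Taking $\eta=0$ in (6.4) gives $c=u_0$ and $\mathcal Tu(t_0,x_0)=\tau$. Taking $s=0$ shows that $u$ has a second order expansion in the present variable at every point, with continuous coefficients and uniform remainder. By the converse of Taylor's theorem, $u$ is $C^2$ in this variable, with $\nabla u=g$ and $\nabla^2u=\Gamma$. Admissibility of $P$ is now equation (3.4) at $(t_0,x_0)$. ∎

We construct $u$ by a monotone scheme in the spirit of [2]. Let $h=T/n$, and let $\varepsilon$ be uniformly distributed on $\{-1,1\}^{d_1}$. For a real function $R$ of $\varepsilon$, set
$$
\begin{gathered}
\mathcal E^a_{t,x}[R]=\mathbb ER-h\,G^a\big(t,x,\mathbb ER,h^{-1/2}\mathbb E[R\varepsilon]\big),\\
x^a=S_hx+\iota\big(h\,b^a(t,x)+\sqrt h\,\sigma^a(t,x)\varepsilon\big).
\end{gathered}
$$
At grid times define
$$u^n(T,\cdot)=\Phi,\qquad u^n(t,x)=\inf_a\mathcal E^a_{t,x}\big[u^n(t+h,x^a)\big].$$
Since $G^a$ is Lipschitz in $(y,z)$,
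$$\mathcal E^a_{t,x}[R]-\mathcal E^a_{t,x}[R']=\mathbb E\big[(R-R')(1+hc_1+\sqrt h\,c_2\cdot\varepsilon)\big]$$
for some deterministic $c_1,c_2$ with $|c_1|,|c_2|\le K$. For large $n$ the weight is nonnegative and has $L^2$ norm at most $1+Ch$. Thus
$$\mathcal E^a_{t,x}[R]-\mathcal E^a_{t,x}[R']\le(1+Ch)\|(R-R')^+\|_{L^2}.\tag{6.5}$$

**Lemma 14.** *The functions $u^n$ are uniformly bounded and satisfy (6.1) at grid times, uniformly in large $n$. A subsequence of their piecewise constant extensions in time converges, uniformly on compact sets, to a function $u$ satisfying (6.1).*

*Proof.* Boundedness follows from (6.5) with $R'=0$. Since $2/p\ge1$,
$$\|S_hx\|^2\le|\eta|^2+\big(\|\varphi\|_{L^p}^p+h|\eta|^p\big)^{2/p}\le(1+Ch)\|x\|^2.$$
Using $\mathbb E\varepsilon=0$, we deduce for $x,\bar x\in\mathcal L^p$ that
$$\mathbb E\|\bar x^a-x^a\|^2\le(1+Ch)\|\bar x-x\|^2,\qquad\mathbb E\|\bar x^a-S_hx\|^2\le(1+Ch)\|\bar x-x\|^2+Ch.\tag{6.6}$$
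Let $\ell_t$ be the $\beta$-Hölder constant of $u^n(t,\cdot)$. By (6.5), (6.6) and Jensen's inequality, $\ell_t\le(1+Ch)\ell_{t+h}+Kh$. Hence $\ell_t\le\ell$ for a constant $\ell$.

Fix grid times $t\le s$ and put $y=u^n(s,S_{s-t}x)$. We have $|\mathcal E^a[y]-y|\le Ch$. For $C_1$ large, backward induction over the grid times $t'\in[t,s]$, using (6.5) and the second bound in (6.6), gives
$$|u^n(t',\bar x)-y|\le e^{C_1(s-t')}\Big[\ell\big(\|\bar x-S_{t'-t}x\|^2+C_1(s-t')\big)^{\beta/2}+C_1(s-t')\Big].$$
At $(t',\bar x)=(t,x)$, together with $\ell_s\le\ell$, this is (6.1) for $u^n$. Since $\mathcal L^p$ is separable and $S$ is strongly continuous, the Arzelà–Ascoli argument provides the subsequence. ∎

The function $w$ does not solve a finite-dimensional equation. The next lemma shows that it obeys a comparison principle up to an error $r^\kappa$. Let
$$\mathcal R_r=\{(s,\eta,\varphi):\ (s,\eta)\in Q_r,\ \|\varphi\|_{L^p}^p\le r^ps\}.$$
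A point of $\mathcal R_r$ represents the state $(t,x)=(t_0+s,\,S_sx_0+(\eta,\varphi))$. For a function $\psi(s,\eta)$, define on $\mathcal R_r$
$$\mathcal N\psi=\partial_s\psi+F(t,x,\psi,\nabla\psi,\nabla^2\psi).$$

**Lemma 15.** *Let $0<r\le1\wedge\sqrt{T-t_0}$, $\psi\in C^{1,2}(Q_r)$ and $\mu\ge0$. If $\mathcal N\psi\le\mu$ on $\mathcal R_r$, then*
$$\sup_{Q_r}(w-\psi)\le C\Big(\sup_{\partial Q_r}(w-\psi)^++r^\kappa+\mu r^2\Big).$$
*If $\mathcal N\psi\ge-\mu$, the same holds with $\psi-w$ in place of $w-\psi$. The constant does not depend on $\psi$.*

*Proof.* For a grid time $t_0+s$, let $m(s)$ be the supremum of $(u^n-\psi)^+$ on the section of $\mathcal R_r$ at $s$. Below, $o(1)$ refers to $n\to\infty$ along the subsequence, with $r$ and $\psi$ fixed.

On $\mathcal R_r$ we have $\|\varphi\|_{L^p}\le r^{1+2/p}$. Replacing $\varphi$ by $0$ therefore changes $u^n$ by at most $\ell r^\kappa$. The states with $\varphi=0$ form a compact set, on which $u^n\to w$ uniformly.

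One step of the scheme moves $\eta$ by at most $C_2\sqrt h$. In the layer where $s+h>r^2$ or $|\eta|>r-C_2\sqrt h$, the preceding observations give
$$u^n-\psi\le\sup_{\partial Q_r}(w-\psi)^++\ell r^\kappa+o(1).$$

From any other point of $\mathcal R_r$, one step remains in $\mathcal R_r$, because $\|\varphi\|_{L^p}^p$ increases by at most $h|\eta|^p\le hr^p$. Taylor's formula gives, uniformly over these points,
$$\inf_a\mathcal E^a_{t,x}\big[\psi(s+h,\eta+hb^a+\sqrt h\,\sigma^a\varepsilon)\big]=\psi(s,\eta)+h\big(\mathcal N\psi+o(1)\big).$$
By (6.5), at these points
$$u^n-\psi\le(1+Ch)\,m(s+h)+h(\mu+o(1)).$$
Induction over at most $r^2/h$ steps, followed by $n\to\infty$, proves the first assertion. For the second, exchange $R$ and $R'$ in (6.5). ∎

**Lemma 16.** *The improvement property (6.3) holds for some $r_*>0$.*

*Proof.* Let $g$ and $\Gamma$ be the coefficients of $P$, and set $F_0=F(t_0,x_0,u_0,g,\cdot)$. By Proposition 2 there is a solution $v$ of
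$$\partial_sv+F_0(\nabla^2v)=0\ \text{ in }Q_r\setminus\partial Q_r,\qquad v=w\ \text{ on }\partial Q_r.$$
Since $P$ is admissible, $v-P$ solves the equation with operator $F_0(\Gamma+\cdot)-F_0(\Gamma)$, which vanishes at $0$. Put $\delta=(r-|\eta|)\wedge\sqrt{r^2-s}\le r$. The maximum principle, and Proposition 2 rescaled to the cylinder $(s,\eta)+Q_\delta$, give
$$|v-P|\le\omega,\qquad\delta|\nabla(v-P)|+\delta^2|\nabla^2(v-P)|\le C\omega.\tag{6.7}$$
We compare $v$ with $w$ on the slightly smaller cylinder $Q_{\bar r}$, where $\bar r^2=r^2-r^{13}$.

*Boundary values.* Extend $w$ from $Q_r$ to $\mathbb R^{1+d}$ preserving (6.2), and mollify it at parabolic scale $r^5$. Since $\beta>2/3$, the result $\tilde w$ satisfies
$$|\tilde w-w|\le Cr^3,\qquad|\partial_s\tilde w|+|\nabla^2\tilde w|\le Cr^{-10}.$$
We also have $|F_0(0)|\le C(1+|g|)$. Let $K_1$ be a large multiple of $r^{-10}+|g|$. For $f=r^2-|\eta|^2$ and for $f=r^2-s$, the functions $\tilde w\pm(Cr^3+K_1f)$ are upper and lower barriers for $v$. At each point of $\partial Q_{\bar r}$ one of the two choices of $f$ equals $r^{13}$. Hence
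$$|v-w|\le Cr^3(1+|P|)\quad\text{on }\partial Q_{\bar r}.\tag{6.8}$$

*The error in the equation.* By Assumption 2, on $\mathcal R_{\bar r}$,
$$|\mathcal Nv|\le C|v-u_0|+C|\nabla v-g|+Cr^\gamma(1+|g|+|\nabla^2v|).$$
By (6.2) and (6.7), $|v-u_0|\le2\omega+Cr^\beta$ and $|\nabla v-g|\le r|\Gamma|+C\omega/\delta$. Therefore
$$|\mathcal Nv|\le Cr^\gamma(1+|P|)+Cr^\gamma\omega\,\delta^{-2}.\tag{6.9}$$

*A logarithmic barrier.* To absorb the singular term, let
$$\chi(s,\eta)=\log\frac{r^2-|\eta|^2}{r^{13}}+\log\frac{r^2-s}{r^{13}}.$$
On $Q_{\bar r}$ we have $0\le\chi\le22|\log r|$ and $|\nabla\chi|\le1/\delta$, as well as
$$\nabla^2\chi\le0,\qquad\operatorname{tr}\nabla^2\chi\le-\tfrac12(r-|\eta|)^{-2},\qquad\partial_s\chi=-(r^2-s)^{-1}.$$
In particular $\chi+|\nabla\chi|\le Cr\delta^{-2}$. Since $F$ is uniformly elliptic and Lipschitz in $(y,g)$, there is $c_0>0$ such that, for $r_*$ small and every $k\ge0$,
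$$\mathcal N(v+k\chi)\le\mathcal Nv-c_0k\delta^{-2},\qquad\mathcal N(v-k\chi)\ge\mathcal Nv+c_0k\delta^{-2}.$$
Take $k$ to be a large multiple of $r^\gamma\omega$. By (6.9), Lemma 15 applies on $Q_{\bar r}$ to $v\pm k\chi$, with $\mu=Cr^\gamma(1+|P|)$. Using (6.8) and $2+\gamma\le\kappa\le3$, we obtain
$$\sup_{Q_{\bar r}}|w-v|\le Cr^\gamma|\log r|\,\omega+Cr^{2+\gamma}(1+|P|).\tag{6.10}$$

*The new polynomial.* Let $\tilde P$ be the parabolic Taylor polynomial of $v$ of degree two at the origin. Proposition 2, applied to $v-P$, gives
$$\sup_{Q_r}|\tilde P-P|\le C\omega,\qquad\sup_{Q_{\vartheta r}}|v-\tilde P|\le C\vartheta^{2+\bar\alpha}\omega.$$
Moreover $\partial_s\tilde P+F_0(\nabla^2\tilde P)=0$ and $|\nabla\tilde P(0)-g|\le C\omega/r$. Changing the coefficient of $s$ by at most $C\omega/r$ therefore turns $\tilde P$ into an admissible polynomial $P'$, with $|P'-\tilde P|\le Cr\omega$ on $Q_r$. Together with (6.10), this gives (6.3). ∎

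## 7. Application to stochastic optimal control

For $(t,x)\in[0,T]\times\mathcal L^p$ and a progressive $U$-valued control $a$, consider the system
$$
\begin{aligned}
X_s&=S_{s-t}x+\int_t^sS_{s-r}\,\iota\big(b^{a_r}(r,X_r)dr+\sigma^{a_r}(r,X_r)dW_r\big),\\
dY_s&=G^{a_s}(s,X_s,Y_s,Z_s)ds+Z_s\,dW_s,\qquad Y_T=\Phi(X_T).
\end{aligned}
$$
It is well posed by Picard iteration and Proposition 1. The cost is $\mathscr J(t,x,a)=Y_t$. Given a classical solution $v$ of (3.4), define
$$\Delta^a(s,x)=\mathcal Tv+\tfrac12\operatorname{tr}\big(\sigma^a(\sigma^a)^*\nabla^2v\big)+\nabla v\,b^a-G^a(s,x,v,\nabla v\,\sigma^a).$$
The equation says that $\inf_a\Delta^a=0$.

**Proposition 17.** *Every classical solution $v$ of (3.4) satisfies*
$$v(t,x)=\inf_a\mathscr J(t,x,a).$$
*In particular the solution is unique. A control is optimal if and only if $\Delta^{a_s}(s,X_s)=0$ holds $ds\otimes d\mathbb P$-almost everywhere.*

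*Proof.* Let $t<T'<T$. We first obtain an Itô formula on $[t,T']$ by the argument of [9, 7]. Given a partition, let $\tilde X$ start at $x$, follow $S$ between partition points, and jump by $\iota\big(X_{t_{i+1}}(0)-X_{t_i}(0)\big)$ at $t_{i+1}$. As the mesh vanishes, $\tilde X\to X$ uniformly in $\mathcal L^p$, almost surely.

Between jumps, $v(s,\tilde X_s)$ is continuous with continuous right derivative $\mathcal Tv$. At the jumps we use Taylor's formula in $\mathbb R^d$. The derivatives of $v$ are bounded and uniformly continuous, so the sums converge as in the usual proof of Itô's formula. This gives
$$dv(s,X_s)=\big[G^{a_s}(s,X_s,v,\nabla v\,\sigma^{a_s})+\Delta^{a_s}(s,X_s)\big]ds+\nabla v\,\sigma^{a_s}dW_s.$$

Subtracting this from the BSDE and linearizing $G$, we get
$$\mathscr J(t,x,a)-v(t,x)=\mathbb E\big[\Lambda_{T'}\big(Y_{T'}-v(T',X_{T'})\big)\big]+\mathbb E\int_t^{T'}\Lambda_s\Delta^{a_s}(s,X_s)ds.\tag{7.1}$$
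Here $\Lambda>0$ solves a linear SDE with coefficients bounded by $K$ and $\Lambda_t=1$. It is therefore bounded in $S^2$, uniformly in the control.

As $T'\to T$, both $Y_{T'}-\mathbb E[\Phi(X_T)|\mathcal F_{T'}]$ and $v(T',X_{T'})-\Phi(X_T)$ tend to zero in $L^2$, uniformly in the control. The first convergence follows from Proposition 1, and the second from the uniform continuity of $v$ and the boundedness of $b,\sigma$. So the first term on the right of (7.1) tends to zero uniformly, and
$$\mathscr J(t,x,a)-v(t,x)=\mathbb E\int_t^T\Lambda_s\Delta^{a_s}(s,X_s)ds\ge0.\tag{7.2}$$

Now fix $T'$, $\epsilon>0$ and a partition of $[t,T']$. For each $i$, the open sets $\{x:\Delta^a(t_i,x)<\epsilon\}$, $a\in U$, cover the separable space $\mathcal L^p$. Hence there is a countably valued Borel map $a_i$ with $\Delta^{a_i(x)}(t_i,x)<\epsilon$. Use the control $a_i(X_{t_i})$ on $[t_i,t_{i+1})$, and any control after $T'$.

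The functions $\Delta^a$ are bounded and $\varrho$-uniformly continuous on $[0,T']\times\mathcal L^p$, uniformly in $a$. For a fine enough partition, the last term of (7.1) is therefore at most $C\epsilon$. Letting $\epsilon\to0$ and then $T'\to T$ gives $\inf_a\mathscr J=v$. The optimality criterion follows from (7.2). ∎

## 8. Appendix

The following examples show that the statements are sharp. In all of them $d=d_1=1$, $\sigma=1$, the drift and the driver vanish, and there is no control. Then
$$u(t,x)=\mathbb E\,\Phi(S_{T-t}x+\mathsf w_t),\qquad\mathsf w_t(\theta)=W_{(T+\theta)\vee t}-W_t.$$
By the Itô formulas of Sections 5 and 7, this is the only possible classical solution.

**Example 18** (exceptional times occur). The function $\Phi(x)=x(-T/2)^2$ satisfies Assumption 1 and all the hypotheses of [15]. Here $u(t,0)=(T/2-t)^+$, which is not differentiable at $t=T/2$.

**Example 19** ($C^{1,\alpha}$ does not suffice in Theorem 11). Let $0<\alpha<1$, and choose $q\ge2$ so large that $(1+\alpha)(1+3/q)<2$. Let $\mathcal K$ be the convex set of functions on $[-T,0]$ with $\frac13$-Hölder seminorm at most $1$. Put
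$$\Phi(x)=\operatorname{dist}_{L^q}(x,\mathcal K)^{1+\alpha}.$$
In $L^q$ one has $\|x+k\|^2+\|x-k\|^2\le2\|x\|^2+2(q-1)\|k\|^2$. It follows that
$$\Phi(x+k)+\Phi(x-k)-2\Phi(x)\le C\|k\|_{L^q}^{1+\alpha}.$$
Being convex, $\Phi$ is thus $C^{1,\alpha}$ on $L^q$, and hence on $E$.

Fix any $t\in(0,T)$. The event $\{\mathsf w_t\in\mathcal K\}$ has positive probability, and on it $\Phi(\mathsf w_t)=0$. On this event, for $k\in\mathcal K$ and small $\eta$, the function $|\mathsf w_t-k+\eta\mathbf 1_{[t-T,0]}|$ is at least $|\eta|/4$ on an interval of length $(|\eta|/8)^3$ on one side of $t-T$. Using convexity on the complementary event, we obtain
$$u(t,\iota\eta)+u(t,-\iota\eta)-2u(t,0)\ge c\,|\eta|^{(1+\alpha)(1+3/q)}.$$
So $\nabla^2u(t,0)$ exists for no $t\in(0,T)$. Nor is $u(t,\cdot)$ in $C^2(E)$, since a local bound on its second differences would pass to the direction $\iota\eta$ by approximation.

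**Example 20** (the threshold in Theorem 13 is sharp). Let $1\le p\le2$ and $t_0<T$. Put $r_k=2^{-k}$, for those $k\ge1$ with $2r_k^2\le T-t_0$. The intervals $I_k=t_0-T+[r_k^2,2r_k^2]$ are disjoint. Let $\ell_k(x)$ be the mean of $\varphi$ over $I_k$, and define
$$\Phi(x)=\sum_k\frac{r_k^2}{k}\Big(1-\cos\frac{\ell_k(x)}{r_k}\Big).$$
This function is bounded, and
$$|\Phi(x)-\Phi(x')|\le\sum_k\frac1k\min\Big(2r_k^2,\ r_k^{1-2/p}\|\varphi-\varphi'\|_{L^p(I_k)}\Big)\le C\|x-x'\|^{2p/(p+2)}.$$
For $p<2$ the last inequality follows by splitting the sum where $r_k^{1+2/p}$ crosses $\|x-x'\|$. For $p=2$ it follows from Cauchy–Schwarz.

The variable $\ell_k(\mathsf w_{t_0})/r_k$ is a centred Gaussian with variance $4/3$. By Fatou's lemma,
$$\frac{u(t_0,\iota\eta)+u(t_0,-\iota\eta)-2u(t_0,0)}{\eta^2}=2e^{-2/3}\sum_k\frac1k\,\frac{1-\cos(\eta/r_k)}{(\eta/r_k)^2}\longrightarrow\infty\qquad(\eta\to0).$$
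Hence Theorem 13 fails for $\beta=2p/(p+2)$. In particular it fails for Lipschitz data on $\mathcal L^2$.
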